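\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Commutative algebras and non-commuting matrices]{Coverings by
commutative algebras and a short proof of the bounds for non-commuting
sets in finite general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azad, Iranmanesh, Praeger and Spiga showed that the largest size of a
pairwise non-commuting subset of $\GL_n(q)$ lies between two explicit
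multiples of $q^{-n}|\GL_n(q)|$. We give a short, self-contained proof
of their theorem, with all of its constants.

The lower bound, which we improve, comes from the average number of
roots of a polynomial. The upper bound comes from the evident
symmetries of a commutative algebra acting on itself, and from the
positivity of the coefficients of one power series.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a finite group $G$, let $\omega(G)$ be the largest size of a subset
of $G$ in which no two distinct elements commute. The main result of
Azad, Iranmanesh, Praeger and Spiga~\cite[Theorem~1.2]{AIPS} estimates
$\omega(\GL_n(q))$ uniformly in $n$ and $q$. It involves the product
\begin{equation}\label{eq:l}
l(q)=\prod_{j=1}^\infty(1-q^{-j})^{-j(j+1)/2-1}.
\end{equation}

\begin{theorem}\label{thm:main}
For every prime power $q$ and every $n\geq1$,
\[
q^{-n}(1-q^{-3}-q^{-5}+q^{-6}+q^{-n})\leq
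\frac{\omega(\GL_n(q))}{|\GL_n(q)|}\leq q^{-n}l(q).
\]
Here $l(q)\leq 1+2q^{-1}+7q^{-2}+114q^{-3}$ for $q\geq3$, and
$l(2)\leq395.0005$.
\end{theorem}

We prove this using only the structure theorem for modules over a
polynomial ring in one variable and basic facts about finite fields.
The term $+q^{-n}$ is as printed in the arXiv version of~\cite{AIPS},
whose numbering we follow. The argument there gives $-q^{-n}$; ours
gives the stronger, printed form.

Throughout, $k=\F_q$ and $x=q^{-1}$. We write $M_n(k)$ for the algebra
of $n\times n$ matrices, $R^\times$ for the unit group of a $k$-algebra
$R$, and $\Aut(R)$ for its group of $k$-algebra automorphisms.

\subsection{Roots of polynomials and the lower bound}

A matrix is \emph{cyclic} if it is similar to a companion matrix. Let
$N_n(q)$ be the number of distinct centralisers of cyclic matrices in
$\GL_n(q)$. In~\cite[Section~2]{AIPS} it is observed that
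$\omega(\GL_n(q))\geq N_n(q)$, and $N_n(q)$ is then estimated from
Wall's theorem~\cite{Wall} on the proportion of cyclic matrices (see
also~\cite{Fulman,FNP}). We keep the first step, but weight each cyclic
matrix by the reciprocal of the order of its centraliser. Counting
eigenvalues in $k$ then takes the place of Wall's theorem, and gives a
better bound.

\begin{theorem}\label{thm:lower}
For $n\geq2$,
\[
\omega(\GL_n(q))\geq N_n(q)\geq q^{-n}(1+q^{-1}-q^{-2})\,|\GL_n(q)|.
\]
\end{theorem}

\subsection{Commutative algebras and the upper bound}

We cover $\GL_n(q)$ by the following commutative subalgebras of
$M_n(k)$.

\begin{definition}\label{def:R}
For $d,m\geq1$, put $R_{d,m}=\F_{q^d}[z]/(z^m)$. Let $\Phi_n$ be the
set of families $\mu=(\mu_{d,m})_{d,m\geq1}$ of non-negative integers
with $\sum dm\,\mu_{d,m}=n$. For $\mu\in\Phi_n$, the $k$-algebra
\[
R_\mu=\prod_{d,m}(R_{d,m})^{\mu_{d,m}}
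\]
has dimension $n$. With respect to any basis of $R_\mu$, the
multiplications $v\mapsto av$, for $a\in R_\mu$, form a commutative
subalgebra of $M_n(k)$, said to have \emph{type}~$\mu$. We denote by
$\cR_n(q)$ the set of all these subalgebras, as $\mu$ and the basis
vary.
\end{definition}

\begin{theorem}\label{thm:upper}
For $n\geq1$, we have
$\omega(\GL_n(q))\leq|\cR_n(q)|\leq q^{-n}l(q)\,|\GL_n(q)|$.
\end{theorem}

The covering is essentially that of~\cite{AIPS}: the unit groups of
these algebras are the abelian subgroups used there, and the
exponential generating function in Section~\ref{sec:gf} is a rescaling
of the one found there. The saving lies in the counting.
In~\cite{AIPS}, the subgroups are classified up to conjugacy and their
normalisers are determined, using the Jordan decomposition and the
Krull--Schmidt theorem, with $q=2$ as an exceptional case. The
generating function is then treated by symmetric functions and complex
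analysis. Here we only need to note that the units and the
automorphisms of an algebra normalise its multiplications, and that a
series of non-negative terms is at least each of its partial sums. The
argument is the same for all $q$.

\subsection{Earlier work on non-commuting sets}

The number $\omega(G)$ is the clique number of the non-commuting graph
of $G$. Its study began with a question of Erd\H{o}s, settled by
B.~H.~Neumann~\cite{Neumann}, and Pyber~\cite{Pyber} later bounded
$|G:Z(G)|$ exponentially in $\omega(G)$. Symmetric and alternating
groups are treated in~\cite{Brown,BGR}. For general linear groups,
dimensions $2$ and $3$ were considered in~\cite{AAM} and~\cite{AP}
before the general case. Azad, Britnell and Gill~\cite{ABG} studied a
nilpotent analogue, and conjectured uniform bounds for all finite
groups of Lie type. We know of no earlier proof of the bounds
of~\cite{AIPS} other than the original one. None of the works cited is
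needed in our proofs.

\subsection{Plan of the paper}

Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}, and
Theorem~\ref{thm:upper} in Sections~\ref{sec:cover} and~\ref{sec:gf}.
The main theorem follows from them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\geq2$ we have $x-x^2\geq x^2\geq x^n$, so
Theorem~\ref{thm:lower} gives
\[
q^n\,\frac{\omega(\GL_n(q))}{|\GL_n(q)|}\geq1+x^n>1-x^3-x^5+x^6+x^n.
\]
This also holds for $n=1$, where the left side is $(1-x)^{-1}$. The
upper bound is Theorem~\ref{thm:upper}, and the estimates for $l(q)$
are Lemma~\ref{lem:numerical}.
\end{proof}

Section~\ref{sec:comments}, which is not needed for
Theorem~\ref{thm:main}, recovers the exact formulas of~\cite{AIPS} by
the same method.

\section{Lower bound: Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

From now on $G=\GL_n(q)$. Let $\cP_n$ be the set of monic $f\in k[t]$
of degree $n$ with $f(0)\neq0$, so that $|\cP_n|=q^n(1-x)$. The
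conjugacy classes of cyclic matrices in $G$ correspond bijectively to
the $f\in\cP_n$, the class of $f$ being represented by multiplication
by $t$ on $k[t]/(f)$. A linear map commuting with this one is
multiplication by the image of $1$. So the centraliser in $G$ is
abelian, of order $\varphi(f)=|(k[t]/(f))^\times|$.

If two cyclic matrices commute, then each lies in the abelian
centraliser of the other, and so the two centralisers coincide.
Choosing one cyclic matrix for each centraliser gives
$\omega(G)\geq N_n(q)$. The cyclic matrices with a given centraliser
$C$ all lie in $C$, so there are at most $|C|$ of them. Hence
\begin{equation}\label{eq:weighted}
N_n(q)\geq\sum_{g\in G\text{ cyclic}}\frac1{|C_G(g)|}
=|G|\sum_{f\in\cP_n}\frac1{\varphi(f)^2}.
\end{equation}
(The weighting is that of the Caro--Wei bound for independent sets in
graphs~\cite{Caro,Wei}.)

Let $r=r(f)$ be the number of distinct roots of $f$ in $k$. Evaluation
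at these roots is a surjective ring homomorphism $k[t]/(f)\to k^r$. It
sends units to units, so $\varphi(f)\leq q^n(1-x)^r$. By Bernoulli's
inequality,
\[
\frac{q^{2n}}{\varphi(f)^2}\geq(1-x)^{-2r(f)}
\geq1+r(f)\bigl((1-x)^{-2}-1\bigr).
\]
Each $a\in k^\times$ is a root of exactly $|\cP_{n-1}|$ members of
$\cP_n$. As $n\geq2$, this gives
$\sum_f r(f)=(q-1)|\cP_{n-1}|=q^n(1-x)^2$. Summing over $f$ and
dividing by $q^n$, we get
\[
q^n\sum_{f\in\cP_n}\frac1{\varphi(f)^2}\geq(1-x)+1-(1-x)^2=1+x-x^2.
\]
Together with~\eqref{eq:weighted}, this proves the theorem.\qed

\section{Upper bound: the family $\cR_n(q)$}\label{sec:cover}

\begin{lemma}\label{lem:cover}
Every $g\in G$ lies in a member of $\cR_n(q)$. Consequently
$\omega(G)\leq|\cR_n(q)|$.
\end{lemma}

\begin{proof}
With $t$ acting as $g$, the space $k^n$ is a direct sum of modules
$k[t]/(p^m)$ with $p$ irreducible. Consider one summand. Let $d=\deg p$
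and let $\alpha\in\F_{q^d}$ be a root of $p$. This root is simple, so
$p(\alpha+z)$ is $z$ times a unit of $R_{d,m}$. Thus the homomorphism
$k[t]\to R_{d,m}$ given by $t\mapsto\alpha+z$ kills $p^m$ but not
$p^{m-1}$, and its kernel is $(p^m)$. Comparing dimensions, we obtain
\begin{equation}\label{eq:iso}
k[t]/(p^m)\cong R_{d,m}.
\end{equation}
Applying this to every summand identifies $k^n$ with some $R_\mu$ in
such a way that $g$ becomes a multiplication. The last assertion holds
because a pairwise non-commuting set has at most one element in each
commutative algebra.
\end{proof}

To count the members of $\cR_n(q)$, put
\begin{equation}\label{eq:w}
w_{d,1}=\frac1{d(1-x^d)},\qquad
w_{d,m}=\frac{x^{d(m-1)}}{d(1-x^d)^2}\quad(m\geq2),
\end{equation}
and, for $n\geq0$,
\begin{equation}\label{eq:c}
c_n=\sum_{\mu\in\Phi_n}\ \prod_{d,m}\frac{(w_{d,m})^{\mu_{d,m}}}{\mu_{d,m}!}.
\end{equation}

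\begin{lemma}\label{lem:count}
$|\cR_n(q)|\leq q^{-n}c_n|G|$.
\end{lemma}

\begin{proof}
The subalgebras of type $\mu$ form one orbit under conjugation by $G$.
For $u\in R_\mu^\times$ and $\sigma\in\Aut(R_\mu)$, the invertible
linear map $v\mapsto u\sigma(v)$ conjugates multiplication by $a$ to
multiplication by $\sigma(a)$. Different pairs $(u,\sigma)$ give
different maps, since $u$ is the image of $1$. So the orbit has size at
most $|G|/(|R_\mu^\times|\,|\Aut(R_\mu)|)$.

The algebra $R_{d,m}$ has $q^{dm}(1-x^d)$ units. If $m=1$, it has $d$
automorphisms. If $m\geq2$, we obtain an automorphism by applying an
element of $\Gal(\F_{q^d}/k)$ to the coefficients and then substituting
\[
z\mapsto a_1z+\dots+a_{m-1}z^{m-1}\qquad(a_i\in\F_{q^d},\ a_1\neq0).
\]
This gives $d\,q^{d(m-1)}(1-x^d)$ distinct automorphisms. In both cases
\[
|R_{d,m}^\times|\,|\Aut(R_{d,m})|\geq q^{dm}/w_{d,m}.
\]
In $R_\mu$ we may also permute equal factors, so
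\[
|R_\mu^\times|\,|\Aut(R_\mu)|\geq
q^n\prod_{d,m}\frac{\mu_{d,m}!}{(w_{d,m})^{\mu_{d,m}}}.
\]
The lemma follows on adding the orbit sizes over $\mu\in\Phi_n$.
\end{proof}

\section{A generating function and estimates for $l(q)$}\label{sec:gf}

Take logarithms in~\eqref{eq:l} and use
$\sum_{j\geq1}\binom{j+1}2y^j=y/(1-y)^3$. This gives
\begin{equation}\label{eq:logl}
\log l(q)=\sum_{d,j\geq1}\left(1+\binom{j+1}2\right)\frac{x^{jd}}d
=\sum_{d\geq1}s_d,
\end{equation}
where
\[
s_d=\frac{x^d}d\left(\frac1{1-x^d}+\frac1{(1-x^d)^3}\right).
\]
Since $s_d/x^d$ decreases with $d$, we have $s_{d+1}\leq xs_d$. In
particular, the series converges.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemmas~\ref{lem:cover} and~\ref{lem:count}, it is enough to show
that $c_n\leq l(q)$. Expanding a product of exponentials and
using~\eqref{eq:c}, we have
\begin{equation}\label{eq:gf}
\sum_{n\geq0}c_nt^n=\prod_{d,m\geq1}\exp(w_{d,m}t^{dm})
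=\frac{\exp E(t)}{1-t},
\end{equation}
where we have split off $\exp(\sum_dt^d/d)=(1-t)^{-1}$ and put
\[
E(t)=\sum_{d\geq1}\Biggl(\frac{x^d}{d(1-x^d)}\,t^d
+\sum_{m\geq2}\frac{x^{d(m-1)}}{d(1-x^d)^2}\,t^{dm}\Biggr).
\]
At $t=1$ the $d$th bracket equals $s_d$, so $E(1)=\log l(q)$. The
coefficients of $E(t)$ are non-negative, and hence so are those of
$\exp E(t)=\sum_jh_jt^j$. Therefore
\begin{equation}\label{eq:partial}
c_n=h_0+\dots+h_n\leq\sum_{j\geq0}h_j=\exp E(1)=l(q),
\end{equation}
as required.
\end{proof}

\begin{lemma}\label{lem:numerical}
We have $l(2)<377$, and $l(q)<1+2x+7x^2+114x^3$ for $q\geq3$.
\end{lemma}

\begin{proof}
From~\eqref{eq:logl} and $s_{d+1}\leq xs_d$ we get
$\log l(q)\leq s_1+s_2/(1-x)$. Thus
\[
\log l(2)\leq5+\frac{25}{27}=6-\frac2{27},\qquad
\log l(3)\leq\frac{13}8+\frac{435}{2048}<2-0.16.
\]
Now $e^6<404$, $e^2<7.4$, and $e^{-y}\leq(1+y)^{-1}$ for $y\geq0$.
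Hence $l(2)<404\cdot27/29<377$ and $l(3)<7.4/1.16<20/3$.

The product~\eqref{eq:l} begins with $(1-x)^{-2}(1-x^2)^{-4}$.
Expanding it gives $l(q)=1+2x+7x^2+x^3P(x)$, where $P$ is a power
series with non-negative coefficients independent of $q$. For $q\geq3$
it follows that
\[
P(x)\leq P(1/3)=27\,l(3)-66<114.\qedhere
\]
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Concluding remarks}\label{sec:comments}

We used only an inequality in Lemma~\ref{lem:count}, but the count is
exact. To compare it with~\cite{AIPS}, let $\cA_n(q)$ be the family
studied there. It consists of the groups $\prod_iC_{\GL(V_i)}(g_i)$,
where $k^n=\bigoplus_iV_i$, $g_i\in\GL(V_i)$, and each $V_i$ is
indecomposable under~$g_i$.

\begin{proposition}\label{prop:exact}
The following hold for $n\geq1$.
\begin{enumerate}
\item[$(a)$] $|\cR_n(q)|=q^{-n}c_n|G|$.
\item[$(b)$] $|\cA_n(q)|\leq|\cR_n(q)|$, with equality if $q>2$.
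\item[$(c)$] If $q>n$, then $\omega(G)=|\cR_n(q)|$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(a)$ We check that nothing is lost in the proof of
Lemma~\ref{lem:count}. An invertible linear map $h$ normalising the
multiplications of $R_\mu$ induces an automorphism $\sigma$ of $R_\mu$.
Then $h\sigma^{-1}$ commutes with all multiplications, so it is
multiplication by a unit. Next, an isomorphism $R_\mu\to R_\nu$ matches
the primitive idempotents, and hence the local factors. The residue
field and dimension of $R_{d,m}$ determine $d$ and $m$. So distinct
types give distinct orbits, and automorphisms permute only equal
factors. Finally, an automorphism of $R_{d,m}$ preserves
$\F_{q^d}=\{a\mid a^{q^d}=a\}$ and sends $z$ to a generator of the
maximal ideal, so it is one of those listed.

$(b)$ The centraliser of $t$ acting on $k[t]/(p^m)$ consists of
multiplications, and there are monic irreducibles $p\neq t$ of every
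degree. So~\eqref{eq:iso} gives
$\cA_n(q)=\{R^\times\mid R\in\cR_n(q)\}$. If $q>2$, then each
$a\in R_{d,m}$ is a sum of two units $b+(a-b)$, where $b\in k^\times$
differs from the constant term of $a$. Working factor by factor, each
element of $R\in\cR_n(q)$ is a sum of two units. Thus $R^\times$
determines $R$.

$(c)$ A non-zero element of degree $d$ over $k$ has $q-1\geq n$
non-zero scalar multiples, all of degree $d$. So there are at least
$n/d$ monic irreducibles $p\neq t$ of degree $d$. We may therefore use
different $p$ in~\eqref{eq:iso} for the different factors of $R_\mu$,
and the Chinese remainder theorem gives $R_\mu\cong k[t]/(f)$ with
$f\in\cP_n$. Hence each $R\in\cR_n(q)$ is generated by some $g_R\in G$
whose centraliser in $M_n(k)$ is $R$. If $g_R$ and $g_S$ commute, then
$R\subseteq S\subseteq R$. So $\omega(G)\geq|\cR_n(q)|$, and
Lemma~\ref{lem:cover} gives equality.
\end{proof}

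The product formula and the rate of convergence
in~\cite[Theorems~1.7 and~1.8]{AIPS} can also be read off. Expanding
the denominators in~\eqref{eq:w} as geometric series, and summing over
$d$ in the exponent of~\eqref{eq:gf}, gives
\[
\sum_{n\geq0}q^{-n}c_nt^n=\prod_{i\geq0}(1-q^{-(i+1)}t)^{-1}
\prod_{m\geq2}\ \prod_{i,j\geq0}(1-q^{-(i+j+2m-1)}t^m)^{-1}.
\]
Each term of degree $dm$ displayed in $E(t)$ has coefficient at most
$4x^{dm/2}$. So $E(t)$, and with it $\sum_jh_jt^j$, converges for
$|t|<q^{1/2}$. By~\eqref{eq:partial}, the sequence $c_n$ increases to
$l(q)$, and $l(q)-c_n=\sum_{j>n}h_j=o(r^{-n/2})$ whenever $0<r<q$.

\end{document}
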